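\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[final]{hyperref}
\usepackage[abbrev]{amsrefs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Rset}{{\mathbb R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nod}{\mathrm{nod}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\st}{\;:\;}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dualprod}[2]{\langle #1, #2 \rangle}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\allowdisplaybreaks

\title[Least action nodal solutions for the Choquard equation]{Least action nodal solutions for the Choquard equation: the whole range of exponents\\ and axial symmetry}
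\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Choquard equation; Schr\"odinger--Newton equation; nodal solution; Poho\v zaev identity; reflection positivity.}
\subjclass[2020]{35J91 (35B06, 35J20, 35Q55)}

\begin{document}

\begin{abstract}
We prove that the Choquard equation
\[
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^p\bigr)\abs{u}^{p-2}u \quad\text{in \(\Rset^N\)}
\]
has a solution of least action among its sign-changing solutions in the whole range \(\frac{N-2}{N+\alpha} < \frac1p < \frac{N}{N+\alpha}\). This was known for \(p \ge 2\). For \(p<2\) the Nehari nodal set carries no minimizer, and we show instead that a positive solution is never a limit of sign-changing solutions. When \(p \ge 2\) and \(\alpha \le 2\), which includes the Schr\"odinger--Newton equation, we also prove that least action nodal solutions are axially symmetric, and that they are odd in dimension one.
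\end{abstract}

\maketitle

\section{Introduction}

This paper is about real sign-changing solutions of the Choquard equation
\begin{equation}
\label{eqC}
\tag{$\mathcal{C}_p$}
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^p\bigr)\abs{u}^{p-2}u \quad\text{in \(\Rset^N\)},
\end{equation}
where \(N \ge 1\), \(\alpha \in (0,N)\), and \(I_\alpha(x) = A_\alpha \abs{x}^{\alpha-N}\) is the Riesz potential, normalised to be the kernel of \((-\Delta)^{-\alpha/2}\). The case \(N=3\), \(\alpha = p = 2\) is known as the \emph{Choquard--Pekar} or \emph{Schr\"odinger--Newton equation} and serves as a model for polarons and for self-gravitating quantum matter; see \cite{Lieb} and the survey \cite{Guide}. We always assume that
\begin{equation}
\label{eqRange}
 \frac{N-2}{N+\alpha} < \frac1p < \frac{N}{N+\alpha}.
\end{equation}

By a solution we mean a critical point in \(H^1(\Rset^N)\) of the action
\[
 \A_p(u) = \frac12 \norm{u}^2 - \frac1{2p}\D(\abs{u}^p),
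\]
where
\[
 \norm{u}^2 = \int_{\Rset^N} \abs{\nabla u}^2 + \abs{u}^2
 \qquad\text{and}\qquad
 \D(g) = \int_{\Rset^N} (I_\alpha \ast g)\, g .
\]
Every solution belongs to \(L^1(\Rset^N) \cap C^2(\Rset^N)\) and to \(W^{2,r}(\Rset^N)\) for all \(r \in (1,\infty)\) \cite{MVS}*{proposition 4.1}. The infimum \(c_{0,p} > 0\) of \(\A_p\) on the \emph{Nehari manifold}
\[
 \mathcal{N}_{0,p} = \bigl\{u \in H^1(\Rset^N) \setminus \{0\} \st \dualprod{\A_p'(u)}{u} = 0\bigr\}
\]
is achieved, and its minimizers, the \emph{groundstates}, do not change sign \cite{MVS}. Ghimenti and Van Schaftingen \cite{GVS}*{theorem 1 and proposition 2.4} showed that the infimum \(c_{\odd,p}\) of \(\A_p\) on the functions of \(\mathcal{N}_{0,p}\) that are odd in \(x_N\) is achieved by a solution, and that
\begin{equation}
\label{eqOdd}
 c_{\odd,p} < 2c_{0,p}.
\end{equation}

Write \(u = u^+ - u^-\) with \(u^\pm \ge 0\). A \emph{least action nodal solution} is a sign-changing solution that achieves
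\[
 m_p = \inf\,\bigl\{\A_p(u) \st \A_p'(u) = 0 \text{ and } u^+ \ne 0 \ne u^-\bigr\}.
\]
The usual way to find one is to consider the infimum \(c_{\nod,p}\) of \(\A_p\) on the \emph{Nehari nodal set}
\[
 \mathcal{N}_{\nod,p} = \bigl\{u \in H^1(\Rset^N) \st u^\pm \ne 0 \text{ and } \dualprod{\A_p'(u)}{u^\pm} = 0\bigr\},
\]
which contains all the sign-changing solutions. This infimum is achieved by a solution when \(p > 2\) \cite{GVS}*{theorem 2} and, by the main theorem of Ghimenti, Moroz and Van Schaftingen \cite{GMVS}, when \(p=2\). Therefore
\begin{equation}
\label{eqLevels}
 m_p = c_{\nod,p} \qquad\text{if \(p \ge 2\)}.
\end{equation}
When \(p<2\) the method breaks down, since \(c_{\nod,p} = c_{0,p}\) is not achieved \cite{GVS}*{theorem 3}. The nonexistence of least action nodal solutions for \(p<2\) mentioned in \cite{GMVS} refers to this fact. It gives no information on \(m_p\), and the existence of a minimizer for \(m_p\) was left open in \cite{GVS}. Our first result removes the restriction on \(p\).

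\begin{theorem}
\label{theoremExistence}
If \(N \ge 1\), \(\alpha \in (0,N)\) and \(p\) satisfies \eqref{eqRange}, then \eqref{eqC} has a least action nodal solution, and
\[
 c_{0,p} < m_p \le c_{\odd,p} < 2c_{0,p}.
\]
The set of least action nodal solutions is compact in \(H^1(\Rset^N)\) up to translations.
\end{theorem}

The range is optimal: outside \eqref{eqRange} the equation has no sufficiently regular nontrivial solution of finite energy \cite{MVS}*{theorem 2}. For \(\alpha \le N-4\) every admissible \(p\) is smaller than \(2\), so that no case was previously covered.

Two further questions were raised in \cite{GVS}: are least action nodal solutions axially symmetric, and are they odd? Ruiz and Van Schaftingen \cite{RVS} proved oddness when \(p \ge 2\) and \(\alpha\) is sufficiently close to \(0\), and when \(p>2\) and \(\alpha\) is sufficiently close to \(N\). We know of no result away from these limits. Our second theorem covers the Schr\"odinger--Newton equation, and every \(\alpha\) in dimensions one and two.

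\begin{theorem}
\label{theoremSymmetry}
Assume that \eqref{eqRange} holds, that \(p \ge 2\) and that \(\alpha \le 2\). Let \(u\) be a least action nodal solution of \eqref{eqC}.
\begin{enumerate}[(i)]
\item If \(N \ge 2\), then \(u\) is axially symmetric: there is a line such that \(u\) is invariant under all the isometries that fix this line pointwise.
\item If \(u\) vanishes on a hyperplane, then \(u\) is odd with respect to it. In particular, if \(N=1\), then \(u\) is odd with respect to a point and \(m_p = c_{\odd,p}\).
\end{enumerate}
\end{theorem}

The complete statement that one would like to have is that least action nodal solutions are odd in the whole range \eqref{eqRange}. We do not prove this. For \(N \ge 2\), theorem~\ref{theoremSymmetry} only reduces oddness to the flatness of the nodal set, and it says nothing when \(p<2\) or \(\alpha>2\).

To prove theorem~\ref{theoremExistence} we minimize directly over the sign-changing solutions. Compactness follows from \eqref{eqOdd}, and the difficulty is to show that the limit still changes sign. When \(p<2\) the equation is bistable at infinity, with the two states \(\pm(I_\alpha \ast \abs{u}^p)^{1/(2-p)}\), and a transition between them that is placed far away costs an arbitrarily small amount of action. We exclude such transitions by subtracting the Poho\v zaev identities of the solution and of a suitable positive majorant. The closest results that we know concern local sublinear Dirichlet problems, for which least energy nodal solutions were constructed in \cite{BMPTW} and positive solutions were shown to be isolated in \cite{BDF}. We do not use the uniqueness or the nondegeneracy of positive solutions, which have recently been obtained for \(p \ge 2\) \cite{FLZ} and for \(\alpha=2\) \cite{XZZ}.

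The proof of theorem~\ref{theoremSymmetry} builds on the reflection method of Lopes \cite{Lopes}, in the form given to it by Mari\c s \cite{Maris} for problems with several constraints, and on the reflection positivity of Riesz kernels \citelist{\cite{LopesMaris}\cite{FrankLieb}}. What has to be added is a choice of hyperplanes that suits the minimax character of \(c_{\nod,p}\).

Section~\ref{sectionEstimates} contains compactness and decay estimates. Theorems~\ref{theoremExistence} and~\ref{theoremSymmetry} are proved in sections~\ref{sectionExistence} and~\ref{sectionSymmetry}.

\section{Compactness and decay of solutions}
\label{sectionEstimates}

From now on we drop the index \(p\), and we set
\[
 \lambda = N-\alpha, \qquad s = \frac{2Np}{N+\alpha}, \qquad \jb{x} = (1+\abs{x}^2)^{1/2}.
\]
Condition \eqref{eqRange} means that \(s>2\) and \((N-2)s<2N\). We denote by \(G\) the kernel of \((-\Delta+1)^{-1}\). It is positive and has integral \(1\), and the convolutions with \(G\) and with \(\abs{\nabla G}\) preserve bounds of the form \(C\jb{x}^{-a}\).

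The first proposition is a standard concentration-compactness statement.

\begin{proposition}
\label{propositionCompactness}
If \((u_n)_{n \in \N}\) is a sequence of nontrivial solutions such that \(\limsup_{n \to \infty}\A(u_n) < 2c_0\), then, up to translations and to a subsequence, it converges in \(H^1(\Rset^N)\) to a nontrivial solution.
\end{proposition}

\begin{proof}
Let \(S = \frac{2p}{p-1}c_0\). On \(\mathcal{N}_0\) we have \(\A(u) = \frac{p-1}{2p}\norm{u}^2\). Hence \(\norm{u_n}^2 \ge S\), \(\limsup_{n \to \infty} \norm{u_n}^2 < 2S\) and, by homogeneity, \(\D(\abs{w}^p) \le S^{1-p}\norm{w}^{2p}\) for every \(w \in H^1(\Rset^N)\). By the Hardy--Littlewood--Sobolev inequality, \(u_n\) stays away from \(0\) in \(L^s(\Rset^N)\). By Lions' lemma \cite{MVS}*{lemma 2.3} we can thus assume, after translations, that \(u_n\) converges weakly and almost everywhere to some \(v \ne 0\). Weak limits of solutions are solutions, so that \(\norm{v}^2 \ge S\), and \(r_n = u_n - v\) satisfies \(\limsup_{n \to \infty} \norm{r_n}^2 < S\). The nonlocal Brezis--Lieb lemma \cite{MVS}*{lemma 2.4} states that \(\D(\abs{u_n}^p) = \D(\abs{v}^p) + \D(\abs{r_n}^p) + o(1)\). Therefore
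\[
 \norm{r_n}^2 = \D(\abs{r_n}^p) + o(1) \le \bigl(\norm{r_n}^2/S\bigr)^{p-1}\norm{r_n}^2 + o(1),
\]
and \(r_n \to 0\).
\end{proof}

In the next two propositions, \((u_n)_{n \in \N}\) is a sequence of solutions that converges in \(H^1(\Rset^N)\) to a solution \(v\), and
\begin{equation}
\label{eqNotation}
 f_n = \abs{u_n}^p, \qquad K_n = I_\alpha \ast f_n, \qquad K = I_\alpha \ast \abs{v}^p.
\end{equation}

\begin{proposition}
\label{propositionUniform}
The functions \(u_n\), \(\nabla u_n\) and \(K_n\) are uniformly bounded and converge uniformly on \(\Rset^N\) to \(v\), \(\nabla v\) and \(K\). Moreover \(K_n(x) \to 0\) as \(\abs{x} \to \infty\), uniformly in \(n\).
\end{proposition}

\begin{proof}
For \(1 \le q < N/\alpha\) and \(r>0\), H\"older's inequality gives
\begin{equation}
\label{eqRieszSup}
 \norm{I_\alpha \ast g}_{L^\infty} \le C\bigl(r^\alpha \norm{g}_{L^\infty} + r^{\alpha - N/q}\norm{g}_{L^q}\bigr).
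\end{equation}
Assume that \(M_n = \norm{u_n}_{L^\infty} \ge 1\). With \(q = s/p\) and \(r = M_n^{-s/N}\) we get \(K_n \le CM_n^{s-p}\), and thus \(\abs{\Delta u_n} \le CM_n^{s-1}\). By the mean value inequality, for every \(r>0\),
\[
 M_n \le Cr^{-N/s}\norm{u_n}_{L^s} + Cr^2M_n^{s-1}.
\]
Taking \(r^2 = M_n^{2-s}/(2C)\), we obtain \(M_n \le C'M_n^{N(s-2)/(2s)}\), and the exponent is smaller than \(1\). Hence \(u_n\) and \(\Delta u_n\) are uniformly bounded, and \(u_n\) is bounded in \(C^{1,1/2}(\Rset^N)\). The uniform convergence of \(u_n\) and \(\nabla u_n\) follows by interpolation, and that of \(K_n\) from \eqref{eqRieszSup}. Finally \(K\) and each \(K_n\) vanish at infinity, since \(\abs{v}^p\) and \(f_n\) are bounded and integrable.
\end{proof}

In the rest of this section we assume that \(p<2\) and we set \(\gamma = \lambda/(2-p)\). By \eqref{eqRange},
\begin{equation}
\label{eqExponents}
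 \gamma > N, \qquad \lambda + (p-1)\gamma = \gamma, \qquad p\gamma = 2\gamma-\lambda > N+\alpha.
\end{equation}

We recall some elementary properties of Riesz potentials. If \(\abs{g} \le \jb{x}^{-a}\), then
\begin{equation}
\label{eqRieszDecay}
 \abs{I_\alpha \ast g} \le
 \begin{cases}
 C\jb{x}^{\alpha-a} & \text{if \(\alpha<a<N\)},\\
 C\jb{x}^{-\lambda} & \text{if \(a>N\)},
 \end{cases}
\end{equation}
and, when \(a>N\), uniformly with respect to such functions \(g\),
\begin{equation}
\label{eqRieszLimit}
 \lim_{\abs{x} \to \infty} \abs{x}^\lambda (I_\alpha \ast g)(x) = A_\alpha\int_{\Rset^N} g.
\end{equation}
Indeed, the region \(\abs{y} > \abs{x}/2\) contributes \(O(\abs{x}^{\alpha-a})\) to the convolution, while on its complement \(\abs{x}^\lambda I_\alpha(x-y)\) is bounded and tends to \(A_\alpha\) for each \(y\). Taking \(a = p\gamma-\alpha\) in \eqref{eqRieszDecay}, we get for \(R>0\)
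\begin{equation}
\label{eqRieszTail}
 I_\alpha \ast \bigl(\jb{\cdot}^{-p\gamma}\chi_{\Rset^N \setminus B_R}\bigr) \le CR^{-\alpha}\jb{x}^{-\lambda}.
\end{equation}
Writing \(g_t(x) = g(tx)\), we have \((I_\alpha \ast g)_t = t^\alpha I_\alpha \ast g_t\). Thus, if \(g \in C^1(\Rset^N)\) and \(\abs{g} + \abs{\nabla g} \le C\jb{x}^{-p\gamma}\), then
\begin{equation}
\label{eqRieszDilation}
 x \cdot \nabla(I_\alpha \ast g) = I_\alpha \ast (\alpha g + x \cdot \nabla g),
\end{equation}
and an integration by parts gives
\begin{equation}
\label{eqRieszVirial}
 \int_{\Rset^N} g\; x \cdot \nabla(I_\alpha \ast g) = -\frac{\lambda}{2}\D(g).
\end{equation}

The decay rate in the next proposition is known for groundstates \cite{MVS}*{theorem 4} and for positive solutions (see \cite{XZZ}*{section 2}), and the use of Young's inequality comes from these works. We need an estimate that is uniform and that allows changes of sign.

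\begin{proposition}
\label{propositionDecay}
If \(p<2\), there exists \(C>0\) such that for every \(n\),
\[
 \abs{u_n} + \abs{\nabla u_n} \le C\jb{x}^{-\gamma} \qquad\text{and}\qquad K_n + \abs{\nabla K_n} \le C\jb{x}^{-\lambda}.
\]
Moreover \(K_n, K \in C^1(\Rset^N)\) and \(\nabla K_n \to \nabla K\) uniformly.
\end{proposition}

\begin{proof}
By the inequalities of Kato and Young,
\[
 -\Delta\abs{u_n} + \abs{u_n} \le K_n\abs{u_n}^{p-1} \le (p-1)\abs{u_n} + (2-p)K_n^{1/(2-p)}.
\]
Let \(\Tilde G\) be the kernel of \((2-p)(-\Delta+2-p)^{-1}\), which is a probability density, and let \(\beta = p/(2-p)\). Note that \((\beta-1)\lambda>2\alpha\) by \eqref{eqExponents}. Using Jensen's inequality, we obtain
\begin{equation}
\label{eqJensen}
 \abs{u_n} \le \Tilde G \ast K_n^{1/(2-p)} \qquad\text{and}\qquad f_n \le \Tilde G \ast K_n^\beta.
\end{equation}

For \(L \ge 1\), define
\[
 \mu_n(L) = \sup_{\abs{x} \ge L}K_n(x), \qquad
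 \varepsilon(L) = \sup_{n \in \N}\, \norm{I_\alpha \ast (K_n^{\beta-1}\chi_{\Rset^N \setminus B_L})}_{L^\infty}.
\]
We can choose \(q \in [1,N/\alpha)\) with \(q(\beta-1)>2N/\lambda\). Since \(K_n\) is bounded in \(L^{2N/\lambda}(\Rset^N)\) and vanishes at infinity uniformly, \eqref{eqRieszSup} shows that \(\varepsilon(L) \to 0\) as \(L \to \infty\).

Let \(\abs{x} \ge 2L\). Since \(f_n\) is bounded in \(L^{s/p}(\Rset^N)\), the complement of \(B_{L/2}(x)\) contributes at most \(CL^{-\lambda/2}\) to \(K_n(x)\). In \(B_{L/2}(x)\), by \eqref{eqJensen} and the exponential decay of \(\Tilde G\),
\[
 f_n \le CL^{-N} + \mu_n(L)\,\Tilde G \ast (K_n^{\beta-1}\chi_{\Rset^N \setminus B_L}).
\]
Therefore \(\mu_n(2L) \le CL^{-\lambda/2} + \varepsilon(L)\mu_n(L)\). Since \(\varepsilon(L) \le 2^{-\lambda}\) for large \(L\), iterating gives \(K_n \le C\jb{x}^{-\lambda/2}\).

Assume now that \(K_n \le C\jb{x}^{-a}\) for some \(a \ge \lambda/2\). Then \(f_n \le C\jb{x}^{-\beta a}\) by \eqref{eqJensen}. If \(\beta a>N\), then \eqref{eqRieszDecay} gives \(K_n \le C\jb{x}^{-\lambda}\). Otherwise it allows us to replace \(a\) by \(a+\delta\), where \(2\delta = (\beta-1)\lambda/2-\alpha>0\). After finitely many steps we reach \(K_n \le C\jb{x}^{-\lambda}\). The bounds on \(u_n\) and \(\nabla u_n\) then follow from \eqref{eqJensen} and from \(u_n = G \ast (K_n\abs{u_n}^{p-2}u_n)\). Finally \(\nabla f_n\) is dominated by \(C\jb{x}^{-p\gamma}\) and converges uniformly, and \(\nabla K_n = I_\alpha \ast \nabla f_n\).
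\end{proof}

We also need to control the radial derivative of positive solutions. We fix \(\eta \in C^\infty(\Rset^N;[0,1])\) such that \(\eta=0\) in \(B_1\) and \(\eta=1\) outside \(B_2\), and we set \(\eta_R(x) = \eta(x/R)\).

\begin{proposition}
\label{propositionDilation}
Let \(p<2\). For every \(M \ge 1\) there exist \(R_M, C_M \ge 1\) with the following property. Let \(R \ge R_M\), and let \(V \in C^2(\Rset^N)\) and \(W^0 \in C^1(\Rset^N)\) satisfy
\begin{gather*}
 -\Delta V + V = WV^{p-1}, \qquad\text{where } W = W^0 + \eta_R\, I_\alpha \ast (\eta_RV^p),\\
 0 < V \le M\jb{x}^{-\gamma}, \qquad M^{-1} \le \jb{x}^\lambda W \le M, \qquad \abs{x \cdot \nabla W^0} \le B\jb{x}^{-\lambda}.
\end{gather*}
Then
\[
 V \ge C_M^{-1}\jb{x}^{-\gamma}, \qquad \abs{\nabla V} \le C_MV, \qquad \abs{x \cdot \nabla V} \le C_M(1+B)V.
\]
\end{proposition}

\begin{proof}
The constants below do not depend on \(R\) or \(B\). We have \(V = G \ast (WV^{p-1})\). If \(\ell>0\) is the minimum of \(V\) on \(\Bar B_1(x)\), restricting the convolution to this ball gives \(\ell \ge c\jb{x}^{-\lambda}\ell^{p-1}\). This proves the first inequality. The second follows from \(\abs{\nabla V} \le \abs{\nabla G} \ast (WV^{p-1})\).

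For \(t>1\) close to \(1\), the quantity \(\omega = \sup_{\Rset^N}\abs{\log(V_t/V)}\) is finite, and
\[
 V_t = G \ast (\Tilde WV_t^{p-1}), \qquad\text{where } \Tilde W = W_t + (t^2-1)(W_t - V_t^{2-p}).
\]
Comparing this formula with the one for \(V\), we get \(\omega \le \sup\abs{\log(\Tilde W/W)} + (p-1)\omega\). Since \(V^{2-p} \le CW\), it follows that
\[
 (2-p)\,\omega \le C(t-1) + C\sup_{\Rset^N}\, \jb{x}^\lambda\abs{W_t-W}.
\]
Now \(\abs{W^0_t - W^0} \le B(t-1)\jb{x}^{-\lambda}\), and the function \(g = \eta_RV^p\) satisfies
\[
 \abs{g_t-g} \le C(t-1+\omega)\jb{x}^{-p\gamma}\chi_{\Rset^N \setminus B_{R/2}}.
\]
Since \((I_\alpha \ast g)_t = t^\alpha I_\alpha \ast g_t\), we deduce from \eqref{eqRieszTail} that
\[
 (2-p)\,\omega \le C(1+B)(t-1) + CR^{-\alpha}\omega.
\]
For large \(R\) the last term can be absorbed. We conclude by dividing by \(t-1\) and letting \(t \to 1\).
\end{proof}

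\section{Proof of the existence theorem}
\label{sectionExistence}

The main step is the following proposition, in which no bound on the action is assumed.

\begin{proposition}
\label{propositionPositivity}
If a sequence of solutions \((u_n)_{n \in \N}\) converges in \(H^1(\Rset^N)\) to a solution \(v \ge 0\) with \(v \ne 0\), then \(u_n\) does not change sign when \(n\) is large enough.
\end{proposition}

\begin{proof}
We use the notation \eqref{eqNotation}. Since \(v = G \ast (Kv^{p-1})>0\), proposition~\ref{propositionUniform} shows that on every fixed ball \(u_n \ge v/2\) for large \(n\).

If \(p \ge 2\), we choose \(L\) such that \(K_n\abs{u_n}^{p-2} \le \frac12\) outside \(B_L\) for every \(n\). For large \(n\) the function \(u_n^-\) vanishes in \(B_L\), and testing the equation against it gives \(\norm{u_n^-}^2 \le \frac12\norm{u_n^-}^2\), that is, \(u_n^-=0\).

Let now \(p<2\), and assume by contradiction that, along a subsequence, every \(u_n\) changes sign. We are going to construct a positive majorant \(V_n\) of \(\abs{u_n}\), to show that the difference between the two escapes to infinity, and to compare their Poho\v zaev identities. Throughout, \(n\) is large and the constants do not depend on \(n\).

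We first fix a sequence of radii. By proposition~\ref{propositionDecay}, and since \(\int_{B_1}f_n \to \int_{B_1}v^p>0\), the functions \(\jb{x}^\lambda K_n\) and \(\jb{x}^\lambda K\) lie between two positive constants. We apply proposition~\ref{propositionDilation} to \(V=v\) and \(W=K\), with a fixed large \(R\) and
\[
 W^0 = (1-\eta_R)K + \eta_R\,I_\alpha \ast \bigl((1-\eta_R)v^p\bigr);
\]
the condition on \(x \cdot \nabla W^0\) holds for some \(B\) by \eqref{eqRieszDilation} and \eqref{eqRieszDecay}. We obtain
\begin{equation}
\label{eqLimitBounds}
 v \ge c\jb{x}^{-\gamma}, \qquad \abs{x \cdot \nabla v} \le C\jb{x}^{-\gamma}, \qquad \abs{x \cdot \nabla K} \le C\jb{x}^{-\lambda},
\end{equation}
where the third inequality follows from the second and \eqref{eqRieszDilation}. Since \(\nabla u_n\) and \(\nabla K_n\) converge uniformly, we can choose \(R_n \to \infty\) so slowly that
\begin{equation}
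\label{eqRadii}
 \lim_{n \to \infty}\, \sup_{B_{2R_n}}\Bigl(\jb{x}^{\gamma+1}\abs{\nabla u_n-\nabla v} + \jb{x}^{\lambda+1}\abs{\nabla K_n-\nabla K}\Bigr) = 0.
\end{equation}
We write \(\eta_n = \eta_{R_n}\) and
\[
 W_n^0 = K_n - \eta_n\,I_\alpha \ast (\eta_nf_n) = (1-\eta_n)K_n + \eta_n\,I_\alpha \ast \bigl((1-\eta_n)f_n\bigr).
\]
By \eqref{eqLimitBounds}, \eqref{eqRadii} and \eqref{eqRieszDilation},
\begin{equation}
\label{eqCore}
 \abs{x \cdot \nabla((1-\eta_n)f_n)} \le C\jb{x}^{-p\gamma} \qquad\text{and}\qquad \abs{x \cdot \nabla W_n^0} \le C\jb{x}^{-\lambda}.
\end{equation}

\begin{claim}
\label{claimMajorant}
There exists a positive function \(V_n \in C^2(\Rset^N)\) such that \(\abs{u_n} \le V_n \le C\jb{x}^{-\gamma}\) and
\[
 -\Delta V_n + V_n = W_nV_n^{p-1},
\]
where
\[
 W_n = K_n + k_n, \qquad k_n = \eta_n\,I_\alpha \ast (\eta_n\rho_n), \qquad \rho_n = V_n^p - f_n \ge 0.
\]
\end{claim}

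\begin{proofclaim}
Since \(0 \le W_n^0 \le K_n\), the operator
\[
 T(z) = G \ast \Bigl(\bigl(W_n^0 + \eta_n\,I_\alpha \ast (\eta_nz^p)\bigr)z^{p-1}\Bigr)
\]
is order preserving on nonnegative functions. We have \(T(\abs{u_n}) = G \ast (K_n\abs{u_n}^{p-1}) \ge \abs{u_n}\) and, by \eqref{eqRieszTail} and \eqref{eqExponents},
\[
 T(M\jb{x}^{-\gamma}) \le C(1+M^pR_n^{-\alpha})M^{p-1}\jb{x}^{-\gamma}.
\]
We fix \(M\) such that \(2CM^{p-1} \le M\) and \(\abs{u_n} \le M\jb{x}^{-\gamma}\). As soon as \(M^pR_n^{-\alpha} \le 1\), the iterates \(T^j(\abs{u_n})\) increase to a fixed point \(V_n \le M\jb{x}^{-\gamma}\). It is positive because \(G>0\). From \(V_n = G \ast (W_nV_n^{p-1})\) we get \(V_n \in C^1\) and \(\abs{\nabla V_n} \le C\jb{x}^{-\gamma}\). Hence \(W_n \in C^1\), with \(\abs{\nabla W_n} \le C\jb{x}^{-\lambda}\), and \(V_n \in C^2\).
\end{proofclaim}

\begin{claim}
\label{claimAsymptotics}
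The functions \(\jb{x}^\gamma V_n\) and \(\jb{x}^\lambda W_n\) lie between two positive constants, and
\[
 \abs{\nabla V_n} + \abs{x \cdot \nabla V_n} \le CV_n, \qquad \abs{x \cdot \nabla W_n} \le CW_n.
\]
Moreover, as \(n\) and \(\abs{x}\) both tend to infinity,
\[
 \frac{x \cdot \nabla W_n(x)}{W_n(x)} \to -\lambda \qquad\text{and}\qquad W_n(x)V_n(x)^{p-2} \to 1.
\]
\end{claim}

\begin{proofclaim}
By \eqref{eqRieszTail},
\begin{equation}
\label{eqSmallCorrection}
 0 \le k_n \le I_\alpha \ast (\eta_n\rho_n) \le CR_n^{-\alpha}\jb{x}^{-\lambda}.
\end{equation}
This gives the bounds on \(W_n\). Since \(W_n = W_n^0 + \eta_n I_\alpha \ast (\eta_nV_n^p)\), those on \(V_n\) and on its derivatives follow from \eqref{eqCore} and proposition~\ref{propositionDilation}.

The function \(g_n = (1-\eta_n)f_n + \eta_nV_n^p\) thus satisfies \(\abs{g_n} + \abs{x \cdot \nabla g_n} \le C\jb{x}^{-p\gamma}\). We have \(W_n = (1-\eta_n)K_n + \eta_nI_\alpha \ast g_n\), and so
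\[
 x \cdot \nabla W_n = (1-\eta_n)\,x \cdot \nabla K_n + \eta_n\,x \cdot \nabla(I_\alpha \ast g_n) + (x \cdot \nabla\eta_n)\,I_\alpha \ast (\eta_n\rho_n).
\]
In view of \eqref{eqLimitBounds}, \eqref{eqRadii}, \eqref{eqRieszDilation} and \eqref{eqSmallCorrection}, this is bounded by \(C\jb{x}^{-\lambda}\). Let \(a = A_\alpha\int v^p\). Both \(\int f_n\) and \(\int g_n\) tend to \(\int v^p\), and \(\int (\alpha g_n + x \cdot \nabla g_n) = -\lambda\int g_n\). By \eqref{eqRieszDilation} and \eqref{eqRieszLimit}, as \(n, \abs{x} \to \infty\),
\[
 \abs{x}^\lambda K_n \to a, \qquad \abs{x}^\lambda\, x \cdot \nabla K \to -\lambda a, \qquad \abs{x}^\lambda\, x \cdot \nabla(I_\alpha \ast g_n) \to -\lambda a.
\]
With \eqref{eqRadii} and \eqref{eqSmallCorrection}, this implies that \(\abs{x}^\lambda W_n \to a\) and \(\abs{x}^\lambda x \cdot \nabla W_n \to -\lambda a\).

Finally, the function \(Q_n = V_nW_n^{-1/(2-p)}\) lies between two positive constants and
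\[
 Q_n(x) = \int_{\Rset^N} G(y)\,Q_n(x-y)^{p-1}\Bigl(\frac{W_n(x-y)}{W_n(x)}\Bigr)^{\frac1{2-p}}\dif y.
\]
The last factor is at most \(C\jb{y}^\gamma\), and it tends to \(1\) for each \(y\) as \(n,\abs{x} \to \infty\). By Fatou's lemma, the upper and lower limits of \(Q_n(x)\) satisfy \(\overline{Q} \le \overline{Q}{}^{p-1}\) and \(\underline{Q} \ge \underline{Q}^{p-1}\). Since \(p-1<1\), they are both equal to \(1\).
\end{proofclaim}

Because \(u_n\) vanishes somewhere, the number
\[
 Z_n = \int_{\Rset^N} W_n\rho_n
\]
is positive. All the errors will be measured against it. By the symmetry of the kernel and by \eqref{eqRieszTail},
\begin{equation}
\label{eqNegligible}
 \int_{\Rset^N \setminus B_{R_n}} \jb{x}^{-p\gamma}\,I_\alpha \ast (\eta_n\rho_n) \le CR_n^{-\alpha}\int_{\Rset^N}\jb{x}^{-\lambda}\rho_n = o(Z_n).
\end{equation}
Moreover, the inequality \(1-t^2 \le \frac2p(1-t^p)\) for \(t \in [0,1]\) gives
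\begin{equation}
\label{eqDefect}
 0 \le V_n^2 - u_n^2 \le \tfrac2pV_n^{2-p}\rho_n \le CW_n\rho_n.
\end{equation}

\begin{claim}
\label{claimEscape}
For every \(L \ge 1\), \(\displaystyle\int_{B_L}W_n\rho_n = o(Z_n)\) as \(n \to \infty\).
\end{claim}

\begin{proofclaim}
Let \(w_n = u_n/V_n\) and \(\zeta = 1-\eta_L\). For large \(n\), we have \(u_n \ge v/2\) in \(B_{2L}\). By \eqref{eqLimitBounds} it follows that \(c \le w_n \le 1\) in \(B_{2L}\), with \(c>0\) independent of \(L\). We multiply the equation of \(u_n\) by \(\zeta V_n\) and the equation of \(V_n\) by \(\zeta u_n\), subtract, and integrate by parts:
\[
 \int_{\Rset^N}\zeta K_nV_n^p(w_n^{p-1}-w_n) = \int_{\Rset^N}\zeta k_nV_n^pw_n + \int_{\Rset^N}(1-w_n)\dive(V_n^2\nabla\zeta).
\]
On the left-hand side,
\[
 V_n^p(w_n^{p-1}-w_n) \ge c^{p-1}V_n^p(1-w_n^{2-p}) \ge c^{p-1}\tfrac{2-p}{p}\rho_n,
\]
and \(K_n\) is comparable to \(W_n\). On the right-hand side, the first term is \(o(Z_n)\) by \eqref{eqNegligible}. The second one is at most \(CZ_n/L\), by \eqref{eqDefect} and because \(\abs{\dive(V_n^2\nabla\zeta)} \le CV_n^2/L\). Hence
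\[
 \limsup_{n \to \infty}\frac1{Z_n}\int_{B_L}W_n\rho_n \le \frac CL,
\]
with \(C\) independent of \(L\). The left-hand side is nondecreasing in \(L\), so it vanishes.
\end{proofclaim}

We can now compare the Poho\v zaev identities. Define
\[
 \mathcal{L}W = -x \cdot \nabla W - \tfrac{N(2-p)}{2}W.
\]
The pairs \((z,W) = (u_n,K_n)\) and \((z,W) = (V_n,W_n)\) both solve \(-\Delta z+z = W\abs{z}^{p-2}z\). Testing this equation against \(x \cdot \nabla z + \frac N2z\), we find
\[
 p\int_{\Rset^N}\abs{\nabla z}^2 = \int_{\Rset^N}(\mathcal{L}W)\abs{z}^p.
\]
The integrations by parts are legitimate because all the terms are \(O(\jb{x}^{1-2\gamma})\) and \(2\gamma>N+1\). By subtraction,
\begin{equation}
\label{eqPohozaev}
 p\int_{\Rset^N}\abs{\nabla V_n}^2-\abs{\nabla u_n}^2
 = \int_{\Rset^N}(\mathcal{L}W_n)\rho_n + \int_{\Rset^N}(\mathcal{L}k_n)V_n^p - \int_{\Rset^N}(\mathcal{L}k_n)\rho_n.
\end{equation}

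The last two integrals are \(o(Z_n)\). Indeed, by an integration by parts, claim~\ref{claimAsymptotics} and \eqref{eqNegligible},
\[
 \Bigl\lvert\int_{\Rset^N}(\mathcal{L}k_n)V_n^p\Bigr\rvert \le C\int_{\Rset^N}k_n\bigl(V_n^p + \abs{x \cdot \nabla V_n^p}\bigr) = o(Z_n),
\]
and by \eqref{eqRieszVirial} with \(g = \eta_n\rho_n\),
\[
 \int_{\Rset^N}(\mathcal{L}k_n)\rho_n = \int_{\Rset^N}\Bigl(\tfrac{\lambda-N(2-p)}{2}\,\eta_n - x \cdot \nabla\eta_n\Bigr)\rho_n\,I_\alpha \ast (\eta_n\rho_n),
\]
which is \(o(Z_n)\) by \eqref{eqNegligible}. Next, by claims~\ref{claimAsymptotics} and~\ref{claimEscape},
\[
 \int_{\Rset^N}(\mathcal{L}W_n)\rho_n = \Bigl(\lambda-\frac{N(2-p)}{2}+o(1)\Bigr)Z_n.
\]
Finally, Picone's inequality \(\abs{\nabla u_n}^2 \ge \nabla V_n \cdot \nabla(u_n^2/V_n)\) and the equation of \(V_n\) give
\[
 \int_{\Rset^N}\abs{\nabla V_n}^2-\abs{\nabla u_n}^2 \le \int_{\Rset^N}(W_nV_n^{p-2}-1)(V_n^2-u_n^2) = o(Z_n),
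\]
where we have used \eqref{eqDefect} and claims~\ref{claimAsymptotics} and~\ref{claimEscape}. Dividing \eqref{eqPohozaev} by \(Z_n\) and letting \(n \to \infty\), we conclude that \(2\lambda \le N(2-p)\). This is a contradiction, since \(N(2-p)<\lambda\) by \eqref{eqRange}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremExistence}]
The odd solution of \cite{GVS} changes sign, so that \(m_p \le c_{\odd}<2c_0\) by \eqref{eqOdd}. Let \((u_n)_{n \in \N}\) be any sequence of sign-changing solutions such that \(\A(u_n) \to m_p\). By proposition~\ref{propositionCompactness}, up to translations and to a subsequence, it converges in \(H^1(\Rset^N)\) to a solution \(v \ne 0\), and \(\A(v) = m_p\). Proposition~\ref{propositionPositivity}, applied to \(u_n\) and to \(-u_n\), shows that \(v\) changes sign. This proves the existence and the compactness. Since groundstates do not change sign, \(m_p>c_0\).
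\end{proof}

\section{Proof of the symmetry theorem}
\label{sectionSymmetry}

In this section \(p \ge 2\). Following \citelist{\cite{GVS}\cite{GMVS}}, we associate to each \(w \in H^1(\Rset^N)\) with \(w^\pm \ne 0\) the function
\[
 E_w(t) = \A(w[t]), \qquad\text{where } w[t] = t_+^{1/p}w^+ - t_-^{1/p}w^- \text{ and } t = (t_+,t_-) \in [0,\infty)^2.
\]
Since \(\D\) is a positive definite quadratic form, \(E_w\) is strictly concave and tends to \(-\infty\) at infinity. It thus has a unique maximum point. A point \(t \in (0,\infty)^2\) is this maximum point if and only if \(w[t] \in \mathcal{N}_{\nod}\).

The next proposition is essentially known when \(p>2\) (see \citelist{\cite{GVS}\cite{VSX}*{section 4}}). We give a proof that includes \(p=2\).

\begin{proposition}
\label{propositionMinimax}
Let \(p \ge 2\) and let \(w \in H^1(\Rset^N)\) with \(w^\pm \ne 0\). Then \(\max E_w \ge c_{\nod}\). If moreover \(w \in \mathcal{N}_{\nod}\) and \(\A(w) = c_{\nod}\), then \(w\) is a solution.
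\end{proposition}

\begin{proof}
The inequality is clear if the maximum point is interior. This is always the case for \(p>2\), since the inward derivatives of \(E_w\) on the axes are then \(+\infty\). Assume that \(p=2\) and that the maximum point is, say, \((\tau,0)\); necessarily \(\tau>0\). For \(k \ge 0\), let
\[
 w_k = w^+ - \tfrac13\bigl(2+\cos(kx_1)\bigr)w^-, \qquad h(k) = \partial_{t_-}E_{w_k}(\tau,0).
\]
The function \(E_{w_k}(\cdot,0)\) does not depend on \(k\). The function \(h\) is continuous, \(h(0) \le 0\), and \(h(k) \to +\infty\) as \(k \to \infty\) because \(\norm{w_k^-} \to \infty\) while \(w_k^- \le w^-\). Let \(k_0\) be its largest zero. By concavity, \((\tau,0)\) is the maximum point of \(E_{w_{k_0}}\). As \(k \searrow k_0\), the maximum point of \(E_{w_k}\) converges to \((\tau,0)\), and it is not on the axis \(t_-=0\) since \(h(k)>0\). It is thus eventually interior, and \(c_{\nod} \le \max E_{w_k} \to E_w(\tau,0)\).

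For the second statement, assume that \(\dualprod{\A'(w)}{\varphi} = -2\) for some \(\varphi \in H^1(\Rset^N)\). There exist \(\varepsilon>0\) and a closed disk \(D \subset (0,\infty)^2\) centred at \((1,1)\) such that \(w[t]+\sigma\varphi\) changes sign and \(\dualprod{\A'(w[t]+\sigma\varphi)}{\varphi} \le -1\) for \(t \in D\) and \(\sigma \in [0,\varepsilon]\). Take \(\zeta \in C(D;[0,1])\) with \(\zeta=0\) on \(\partial D\) and \(\zeta(1,1)=1\), and let \(z(t) = w[t]+\varepsilon\zeta(t)\varphi\). Then \(\A(z(t)) \le E_w(t)-\varepsilon\zeta(t)<c_{\nod}\) for every \(t \in D\). The continuous vector field with components \(\pm\dualprod{\A'(z(t))}{z(t)^\pm}/(pt_\pm)\) coincides on \(\partial D\) with \(\nabla E_w\), which points strictly inwards. By Brouwer's theorem it vanishes at some \(t \in D\). Then \(z(t) \in \mathcal{N}_{\nod}\), a contradiction.
\end{proof}

Assume now that \(\alpha \le 2\) and that \(u\) is a least action nodal solution, so that \(\A(u) = c_{\nod}\) by \eqref{eqLevels}. We set
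\[
 K = I_\alpha \ast \abs{u}^p, \qquad e_\pm = \abs{\nabla u^\pm}^2 + (u^\pm)^2 - K(u^\pm)^p.
\]
The equation gives \(\int_{\Rset^N}e_\pm = 0\). For an open half-space \(H\), we denote by \(H'\) the opposite open half-space and by \(\sigma_H\) the reflection across \(\partial H\).

We shall use the classical unique continuation principle \citelist{\cite{Aronszajn}\cite{Lopes}}: if \(Y \in H^2_{\mathrm{loc}}(\Rset^N;\Rset^k)\) satisfies \(\abs{\Delta Y} \le C\abs{Y}\) and vanishes in a nonempty open set, then \(Y=0\). In particular, \(u\) does not vanish identically in any half-space.

\begin{proposition}
\label{propositionReflection}
Let \(H\) be an open half-space.
\begin{enumerate}[(a)]
\item If neither \(u^+\) nor \(u^-\) vanishes identically in \(H\) or in \(H'\), and if \(\int_He_+ = \int_He_- = 0\), then \(u \circ \sigma_H = u\).
\item If \(u=0\) on \(\partial H\), then \(u \circ \sigma_H = -u\).
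\end{enumerate}
\end{proposition}

\begin{proof}
Let \(G_\tau\) be the kernel of \((-\Delta+\tau)^{-1}\). Since \(\alpha \le 2\), we can write \(I_\alpha = \int G_\tau\dif\mu(\tau)\) with a positive measure \(\mu\), namely
\[
 \dif\mu(\tau) = \tfrac{1}{\pi}\sin(\tfrac{\pi\alpha}2)\,\tau^{-\alpha/2}\dif\tau \text{ on \((0,\infty)\) if \(\alpha<2\)}, \qquad \mu = \delta_0 \text{ if \(\alpha=2\)}.
\]
Let \(\Phi_\tau = G_\tau \ast \abs{u}^p\), and let \(\Phi_\tau^H\) be the even extension of its restriction to \(H\). Define
\[
 \Lambda(H) = \int\Bigl(\int_H\abs{\nabla\Phi_\tau}^2+\tau\Phi_\tau^2\Bigr)\dif\mu(\tau), \qquad
 M(H) = \Bigl(1-\frac2p\Bigr)\int_HK\abs{u}^p + \frac1p\Lambda(H).
\]
Since \(\Lambda(H)+\Lambda(H') = \D(\abs{u}^p)\), we have
\begin{equation}
\label{eqSplit}
 M(H)+M(H') = \Bigl(1-\frac1p\Bigr)\D(\abs{u}^p) = 2c_{\nod}.
\end{equation}
With \(q_\tau(\phi) = \int_{\Rset^N}\abs{\nabla\phi}^2+\tau\phi^2\), completing the square gives
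\[
 \int_{\Rset^N}(G_\tau \ast g)g = 2\int_{\Rset^N}\phi g - q_\tau(\phi) + q_\tau(G_\tau \ast g-\phi).
\]
We take \(\phi = \Phi_\tau^H\) and \(g = \abs{z}^p\), where \(z \in (H^1 \cap L^1 \cap L^\infty)(\Rset^N)\) is even or odd with respect to \(\partial H\), and we integrate in \(\tau\). The result is
\begin{equation}
\label{eqDual}
 \A(z) = \int_H\Bigl(\abs{\nabla z}^2+z^2-\frac2pK\abs{z}^p\Bigr) + \frac1p\Lambda(H) - \mathcal{R}(z),
\end{equation}
where
\[
 \mathcal{R}(z) = \frac1{2p}\int q_\tau\bigl(G_\tau \ast \abs{z}^p-\Phi_\tau^H\bigr)\dif\mu(\tau) \ge 0.
\]

In case (a), let \(w\) be the even extension of \(u\vert_H\), and let \(z = w[t]\), where \(t\) is the maximum point of \(E_w\). By proposition~\ref{propositionMinimax}, \(\A(z) \ge c_{\nod}\). In case (b), let \(w \ne 0\) be the odd extension of \(u\vert_H\), and choose \(t>0\) such that \(z = t^{1/p}w \in \mathcal{N}_0\). By oddness \(z \in \mathcal{N}_{\nod}\), so that again \(\A(z) \ge c_{\nod}\); moreover \(\int_H(e_++e_-) = 0\), as one sees by testing the equation against \(u\chi_H\). Since \(\theta^{2/p}-\frac2p\theta \le 1-\frac2p\) for all \(\theta \ge 0\), in both cases \eqref{eqDual} yields
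\[
 c_{\nod} \le \A(z) \le M(H)-\mathcal{R}(z).
\]
The assumptions are also satisfied by \(H'\), so that \(c_{\nod} \le M(H')\). By \eqref{eqSplit} we conclude that \(\A(z) = c_{\nod}\) and \(\mathcal{R}(z)=0\). In particular, for \(\mu\)-almost every \(\tau\),
\begin{equation}
\label{eqEquality}
 G_\tau \ast (\abs{z}^p-\abs{u}^p) = 0 \quad\text{in \(H\)}.
\end{equation}
Applying \(-\Delta+\tau\), we get \(\abs{z} = \abs{u}\) in \(H\), whence \(z=w\). Thus \(w \in \mathcal{N}_{\nod}\) and \(\A(w) = c_{\nod}\), and \(w\) is a solution by proposition~\ref{propositionMinimax}.

Let \(g = \abs{w}^p-\abs{u}^p\) and \(Y = (w-u,\,I_\alpha \ast g)\). By \eqref{eqEquality}, \(Y=0\) in \(H\). If \(\alpha=2\), then \(-\Delta(I_\alpha \ast g) = g\). If \(\alpha<2\), then for each \(x \in H\), \eqref{eqEquality} says that the Laplace transform of \(r \mapsto (e^{r\Delta}g)(x)\) vanishes. Hence \(e^{r\Delta}g=0\) in \(H\) for every \(r>0\), and \(g=0\) because \(e^{r\Delta}g\) is real analytic. In both cases, since \(u\) and \(w\) are bounded solutions and \(p \ge 2\), we have \(\abs{\Delta Y} \le C\abs{Y}\). By unique continuation, \(u=w\).
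\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremSymmetry}]
Statement (ii) follows from proposition~\ref{propositionReflection}~(b), since a continuous function that changes sign on \(\Rset\) has a zero. For (i), we let \(N \ge 2\) and we look for half-spaces to which proposition~\ref{propositionReflection}~(a) applies.

\setcounter{claim}{0}
\begin{claim}
\label{claimSmall}
There exist sets \(\Omega_\pm \subset \{\pm u>0\}\) of finite measure and \(\delta>0\) such that \(\abs{\Omega_\pm}>2\delta\) and, for every half-space \(H\) and each choice of the sign,
\[
 \abs{\Omega_\pm \cap H}<\delta \quad\text{implies}\quad \int_He_\pm \ge 0.
\]
\end{claim}

\begin{proofclaim}
The function \(K\abs{u}^{p-2}\) is bounded and vanishes at infinity. We choose \(L\) such that it is at most \(\frac12\) outside \(B_L\) and such that both sets \(\Omega_\pm = \{\pm u>0\} \cap B_L\) are nonempty. By H\"older's inequality and the Sobolev inequality in \(H\), whose constant does not depend on \(H\),
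\[
 \int_HK(u^\pm)^p \le \Bigl(\frac12+C\abs{\Omega_\pm \cap H}^{1-\frac2s}\Bigr)\int_H\abs{\nabla u^\pm}^2+(u^\pm)^2.
\]
Any sufficiently small \(\delta\) is thus suitable.
\end{proofclaim}

\begin{claim}
\label{claimBorsuk}
For every two-dimensional linear subspace \(\Pi \subset \Rset^N\), the function \(u\) is even with respect to an affine hyperplane whose normal lies in \(\Pi\).
\end{claim}

\begin{proofclaim}
To each point \((\xi,h)\) of the unit sphere of \(\Pi \times \Rset\) we associate the set \(H = \{x \in \Rset^N \st x \cdot \xi>h\}\), which is a half-space if \(\xi \ne 0\) and is empty or equal to \(\Rset^N\) otherwise. We define
\[
 \Psi_\pm(\xi,h) = \int_He_\pm + \bigl(\delta-\abs{\Omega_\pm \cap H}\bigr)^+ - \bigl(\delta-\abs{\Omega_\pm \setminus H}\bigr)^+.
\]
The map \((\Psi_+,\Psi_-)\) is continuous by dominated convergence, and it is odd because \(\int_{\Rset^N}e_\pm=0\). By the Borsuk--Ulam theorem it has a zero. By claim~\ref{claimSmall}, we have \(\Psi_\pm>0\) whenever \(\abs{\Omega_\pm \cap H}<\delta\), and by oddness \(\Psi_\pm<0\) whenever \(\abs{\Omega_\pm \setminus H}<\delta\). At a zero, these four measures are therefore at least \(\delta\). Hence \(H\) is a half-space, \(\int_He_\pm=0\), and proposition~\ref{propositionReflection}~(a) applies.
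\end{proofclaim}

We apply claim~\ref{claimBorsuk} \(N-1\) times, taking \(\Pi\) orthogonal to the normals already found. After a rigid motion, \(u\) is even in each of the variables \(x_1,\dotsc,x_{N-1}\). The functions \(u\), \(K\) and \(e_\pm\) are then invariant under the map \((x',x_N) \mapsto (-x',x_N)\). If \(\partial H\) contains the \(x_N\)-axis, this map exchanges \(H\) and \(H'\). Consequently \(u^+\) and \(u^-\) are nontrivial on both sides, and \(\int_He_\pm = \frac12\int_{\Rset^N}e_\pm=0\). By proposition~\ref{propositionReflection}~(a), \(u \circ \sigma_H = u\). These reflections generate all the isometries that fix the \(x_N\)-axis pointwise.
\end{proof}

The use of the Borsuk--Ulam theorem and the passage from \(N-1\) orthogonal hyperplanes to an axis follow Mari\c s \cite{Maris}. There the hyperplanes bisect the constraints of a minimization problem. Here they bisect the signed densities \(e_\pm\), whose total mass is zero, and claim~\ref{claimSmall} serves to rule out the trivial bisections.

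\end{document}
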